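\documentclass[preprint,amsmath,amssymb,aps,prd,nofootinbib]{revtex4}
\begin{document}

\title{Maximal $CP$ Violation and the Reactor Angle from a\\
Renormalizable Type III Seesaw with Exact Vacuum Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
In the $A_4\times Z_2$ Type III seesaw model of Ahn, Kim and Oh, lepton mixing is fitted with eight dimension-5 operators and the vacuum is aligned by an extra dimension. We construct a Type III model that needs neither. It is four-dimensional, renormalizable and non-supersymmetric, and it contains every term allowed by its symmetry, an extension of $A_4\times Z_2$ combined with $CP$. For an open set of scalar couplings, with unsuppressed cross couplings, all flavons lie exactly along three-fold axes at every global minimum. The tree-level neutrino mass matrix then depends on three real parameters. It gives $\theta_{23}=45^\circ$, $\delta_{CP}=\pm90^\circ$ and two exact sum rules, which exclude the inverted ordering. With $\theta_{12}$ and the two mass splittings as input, the sum rules give $\sin^2\theta_{13}=0.0228\pm0.0002$, one standard deviation from the current global fit. They also give $\sum m_\nu=80.4$~meV and $m_{\beta\beta}=3.0$~meV. The JUNO value of $\theta_{12}$, which disfavors both trimaximal patterns, is reproduced.
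\end{abstract}

\maketitle

\section{Introduction}

The solar mixing angle has become a sharp test of flavor symmetries. The JUNO Collaboration now reports~\cite{JUNO}
\begin{equation}
\sin^2\theta_{12}=0.3036\pm0.0064~.
\label{juno}
\end{equation}
Many models keep one column of the tri-bimaximal (TBM) mixing matrix~\cite{HPS}. Keeping the second column (TM$_2$) gives $\sin^2\theta_{12}=0.341$, which is $5.8\sigma$ above Eq.~(\ref{juno}). Keeping the first (TM$_1$) gives $0.318$, which is $2.3\sigma$ above it. The global fits prefer the normal mass ordering~\cite{Bari,Valencia}, and maximal values of $\theta_{23}$ and of $CP$ violation remain allowed~\cite{Bari}.

Ahn, Kim and Oh~\cite{AKO} combined the Type III seesaw~\cite{Foot} with the $A_4$ flavor symmetry~\cite{MR}. Their renormalizable Lagrangian gives TBM mixing, and eight dimension-5 operators with complex coefficients correct it. Their first scenario leads to TM$_2$ and is now excluded. Their second scenario fits the angles and shows large $CP$ violation at a benchmark point, but it has enough parameters that neither $\theta_{13}$ nor $\delta_{CP}$ is fixed. In both scenarios the scalars are placed on separate branes, because their cross couplings would otherwise spoil the vacuum alignment.

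This alignment problem is common to models with discrete flavor symmetries. It has been treated in three main ways.

$\bullet$ The cross couplings are removed by an extra dimension or by supersymmetry~\cite{AF}. Very predictive schemes with two or three neutrino parameters, such as the Littlest Seesaw and its relatives~\cite{LS}, use supersymmetric alignments.

$\bullet$ The cross couplings are taken to be small, and the misalignment is fitted to the data~\cite{PZ}.

$\bullet$ The flavor group is enlarged, so that the potential has an accidental symmetry. This idea is due to Babu and Gabriel~\cite{BG}. It was developed by Holthausen and Schmidt~\cite{HS,HLS} and, with auxiliary groups, by Krishnan~\cite{Krishnan}. The explicit models of this kind that we know either keep a TBM column or use further parameters to move away from it.

Maximal $CP$ violation follows from $\mu$--$\tau$ reflection symmetry~\cite{mutau}. In $A_4$ models it arises whenever the neutrino mass matrix is real in the basis of Ref.~\cite{MR}, see Refs.~\cite{real,IM}. The texture closest to ours is that of Ishimori and Ma~\cite{IM}, which has equal diagonal entries and three unconstrained off-diagonal ones. Its real version has four parameters, as do the $\mu$--$\tau$ reflection models with a texture zero~\cite{Nishi}. In these cases both $\theta_{12}$ and $\theta_{13}$ are inputs.

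In this work we follow the third approach, with one change. We do not forbid the cross couplings in the ${\bf 1}'$ and ${\bf 1}''$ channels, as Ref.~\cite{HS} requires. They are harmless if the three components of each flavon have equal moduli. The flavor structure is then carried entirely by signs, to which the renormalizable potential is blind. That products of flavons act as new alignments, and that the relative choice among degenerate vacua is physical, was noted in Ref.~\cite{EA}.

The outcome is a neutrino mass matrix with three real parameters. It has maximal $CP$ violation and no fixed TBM column, and it determines $\theta_{13}$ and the absolute masses. To our knowledge, no earlier model obtains a three-parameter matrix that reproduces the central value in Eq.~(\ref{juno}) from the most general renormalizable Lagrangian of a four-dimensional non-supersymmetric theory. Throughout, ``exact'' refers to tree level and to leading order in the ratio of the electroweak scale to the seesaw scale. All numbers come from evaluating the formulas in the text by hand.

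\section{Type III seesaw with three $Z_3$ axes $-$ Maximal $CP$ violation}

Let $j=0,1,2$ be a flavor index, taken modulo 3, and let $A=1,2,3$ label three copies of the seesaw sector. Each copy contains right-handed fermion triplets $\Sigma_{Aj}$, vector-like doublets $F_{Aj}$, and real singlet scalars $\psi_{Aj}$ and $\chi_{Aj}$. The charged lepton sector contains vector-like singlets $X_j$ and real singlet scalars $\phi_j$. There is one Higgs doublet $H$, with $\langle H^0\rangle=v$. The right-handed charged leptons are $l_\alpha$, where $\alpha=0,1,2$ stands for $e,\mu,\tau$. Quarks carry no flavor charge.

The flavor group is
\begin{equation}
G=\big[(Z_2^3)^4\rtimes Z_3\big]\times Z_4~.
\end{equation}
The first factor consists of twelve independent signs $s_{0j}$ and $s_{Aj}$. These signs and the $Z_4$ act as shown in Table~\ref{reps}. The $Z_3$ replaces $j$ by $j+1$ in every field and multiplies $l_\alpha$ by $\omega^\alpha$, where $\omega=e^{2\pi i/3}$. Since $Z_2^3\rtimes Z_3\cong A_4\times Z_2$, the bracket is made of four copies of the group of Ref.~\cite{AKO} that share one $Z_3$. Family signs permuted in this way were used, for example, in Ref.~\cite{GL}.

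We also impose a generalized $CP$ symmetry~\cite{gCP}. It is the usual $CP$ transformation combined with $j\to-j$, and it does not permute the $l_\alpha$.

\begin{table}[t]
\caption{\label{reps} Fields and their transformation factors. The electric charge is $T_3+Y/2$.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
Field & $L_j$ & $l_\alpha$ & $X_j$ & $F_{Aj}$ & $\Sigma_{Aj}$ & $H$ & $\phi_j$ & $\psi_{Aj}$ & $\chi_{Aj}$\\
\hline
$(SU(2),Y)$ & $(2,-1)$ & $(1,-2)$ & $(1,-2)$ & $(2,-1)$ & $(3,0)$ & $(2,1)$ & $(1,0)$ & $(1,0)$ & $(1,0)$\\
signs & $s_{0j}$ & $1$ & $s_{0j}$ & $s_{Aj}$ & $s_{Aj}$ & $1$ & $s_{0j}$ & $s_{0j}s_{Aj}$ & $s_{A,j+1}s_{A,j+2}$\\
$Z_4$ & $i$ & $i$ & $i$ & $i$ & $i$ & $1$ & $1$ & $1$ & $-1$
\end{tabular}
\end{ruledtabular}
\end{table}

The most general renormalizable lepton mass and Yukawa terms are (see Appendix~\ref{appA})
\begin{eqnarray}
-{\cal L}&=&\sum_j\Big[y_X\overline{L}_jHX_{Rj}+M_X\overline{X}_{Lj}X_{Rj}
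+\sum_\alpha y_\alpha\,\omega^{\alpha j}\phi_j\overline{X}_{Lj}\,l_\alpha\Big]\nonumber\\
&+&\sum_{A,j}\Big[h_A\psi_{Aj}\overline{L}_jF_{RAj}+M_A\overline{F}_{LAj}F_{RAj}
+Y_A\overline{F}_{LAj}\Sigma_{Aj}\tilde H\nonumber\\
&&\qquad+\,\lambda_A\chi_{Aj}\,{\rm Tr}\big(\overline{\tilde\Sigma^c}_{A,j+1}\Sigma_{A,j+2}\big)\Big]+{\rm H.c.}~,
\label{L}
\end{eqnarray}
with $\tilde H=i\tau_2H^*$. The triplets are normalized as in Ref.~\cite{AKO}, with diagonal entries $\pm N_R/\sqrt2$. Under $CP$ each sum over $j$ goes into its Hermitian conjugate, so all coefficients are real. The three $y_\alpha$ remain independent. As in Ref.~\cite{AKO}, we take the electron to be the $Z_3$ singlet.

In Appendix~\ref{appB} we minimize the most general renormalizable scalar potential. On a nonempty open set of couplings, its global minima are exactly the configurations with
\begin{equation}
|\phi_j|=v_\phi~,\qquad|\psi_{Aj}|=v_{\psi A}~,\qquad|\chi_{Aj}|=v_{\chi A}\qquad(j=0,1,2)~,
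\label{vev}
\end{equation}
where the seven moduli are nonzero and the signs are arbitrary. We use the $s_{0j}$ to make all $\phi_j$ positive, and define
\begin{equation}
(n_A)_j={\rm sgn}(\phi_j\psi_{Aj}\chi_{Aj})~,\qquad
\pi_A={\rm sgn}(\chi_{A0}\chi_{A1}\chi_{A2})~.
\label{nA}
\end{equation}
Up to an overall sign, each $n_A$ is one of the four three-fold axes of the tetrahedron,
\begin{equation}
d_0=(1,1,1)^T,\quad d_1=(1,-1,-1)^T,\quad d_2=(-1,1,-1)^T,\quad d_3=(-1,-1,1)^T.
\end{equation}
These satisfy $\sum_rd_r=0$, $\sum_rd_rd_r^T=4I$ and $d_r\cdot d_s=4\delta_{rs}-1$.

Before electroweak breaking, $F_{RAj}$ pairs with $h_A\psi_{Aj}L_j+M_AF_{LAj}$. For each $j$ one doublet $L'_j$ stays massless. It is contained in the original fields as
\begin{equation}
L_j\supset Z\,L'_j~,\qquad F_{LAj}\supset-Z\,\frac{h_A\psi_{Aj}}{M_A}\,L'_j~,\qquad
Z^{-2}=1+\sum_A\frac{h_A^2v_{\psi A}^2}{M_A^2}~.
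\end{equation}
By Eq.~(\ref{vev}), $Z$ does not depend on $j$. No expansion in $v_{\psi A}/M_A$ has been made.

The first line of Eq.~(\ref{L}) becomes diagonal in $\alpha$ when $L'$ and $X$ are rotated by $U_\omega^\dagger$, where $(U_\omega)_{j\alpha}=\omega^{\alpha j}/\sqrt3$. The left-handed charged leptons are therefore diagonalized by $U_\omega$, and their masses are
\begin{equation}
m_\alpha=Z|y_X|v\,\frac{\sqrt3\,|y_\alpha|v_\phi}{\sqrt{M_X^2+3y_\alpha^2v_\phi^2}}~.
\end{equation}

Let $S_A={\rm diag}({\rm sgn}\,\chi_{Aj})$. The Dirac and Majorana mass matrices of sector $A$ are
\begin{equation}
m_{DA}=-\frac{v}{\sqrt2}\,\frac{ZY_Ah_A}{M_A}\,{\rm diag}(\psi_{Aj})~,\qquad
M_{NA}=\pi_A\lambda_Av_{\chi A}\,S_A\,(d_0d_0^T-I)\,S_A~.
\end{equation}
Since $(d_0d_0^T-I)^{-1}=\frac12(d_0d_0^T-2I)$, the seesaw formula $m_\nu=-\sum_Am_{DA}M_{NA}^{-1}m_{DA}^T$ gives
\begin{equation}
m_\nu=\sum_{A=1}^3c_A\big(n_An_A^T-2I\big)~,\qquad
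c_A=-\frac{\pi_Av^2}{4\lambda_Av_{\chi A}}\Big(\frac{ZY_Ah_Av_{\psi A}}{M_A}\Big)^2 .
\label{mnu}
\end{equation}
All the couplings and scales of the heavy sector enter only through the three real numbers $c_A$. Each term is invariant under the $Z_3$ that rotates about its own axis, and has two degenerate eigenvalues. Realistic masses and mixing arise because the axes differ.

The matrix $m_\nu$ is real, so $m_\nu=O\,{\rm diag}(m_1,m_2,m_3)\,O^T$ with $O$ real and orthogonal. We let the $m_i$ have either sign, which accounts for the Majorana phases. The mixing matrix $U=U_\omega^\dagger O$ obeys
\begin{equation}
U_{ei}=\frac{(d_0^TO)_i}{\sqrt3}~,\qquad U_{\tau i}=U_{\mu i}^*~.
\label{U}
\end{equation}
The standard argument~\cite{mutau,real} now applies. The equality $|U_{\mu3}|=|U_{\tau3}|$ gives $\theta_{23}=45^\circ$. Then $|U_{\mu1}|^2-|U_{\tau1}|^2=\sin2\theta_{12}\sin\theta_{13}\cos\delta_{CP}$ must vanish. For the observed $\theta_{12}$ and $\theta_{13}$ we obtain
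\begin{equation}
\theta_{23}=45^\circ~,\qquad\delta_{CP}=\pm90^\circ~,\qquad
|J_{CP}|=\tfrac14\sin2\theta_{12}\sin\theta_{13}\cos^2\theta_{13}~.
\label{maxCP}
\end{equation}

Here $CP$ is broken spontaneously, and the phase does not depend on the couplings, as in the geometrical $CP$ violation of Ref.~\cite{BGG}. The two signs of $\delta_{CP}$ belong to $CP$-conjugate vacua. The $\mu$--$\tau$ reflection is an accidental property of $m_\nu$ and not a symmetry of Eq.~(\ref{L}), so $m_\mu\ll m_\tau$ requires no cancellation.

\section{Sum rules $-$ Reactor angle and neutrino spectrum}

Five observables remain, namely $\theta_{12}$, $\theta_{13}$ and the three masses. They depend on three parameters, so there are two relations among them. We write
\begin{equation}
w_i=|U_{ei}|^2~,\qquad T=m_1+m_2+m_3~,\qquad m_{ee}=\sum_iw_im_i~,\qquad x_i=m_i-T/3~.
\end{equation}

\subsection{Two sum rules valid in every vacuum}

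The diagonal entries of $m_\nu$ are equal, so $\bar m=m_\nu-(T/3)I$ has zero diagonal. Let $\sigma_1$ be the sum of its three independent entries, and $\sigma_2$ the sum of their squares. From Eq.~(\ref{U}),
\begin{equation}
\sum_iw_ix_i=\frac{d_0^T\bar m\,d_0}{3}=\frac{2\sigma_1}{3}~,\qquad
\sum_iw_ix_i^2=\frac{|\bar m\,d_0|^2}{3}=\frac{\sigma_1^2+\sigma_2}{3}~,\qquad
\sum_ix_i^2=2\sigma_2~.
\label{moments}
\end{equation}
Eliminating $\sigma_1$ and $\sigma_2$ gives the first sum rule,
\begin{equation}
\sum_iw_ix_i^2-\frac34\Big(\sum_iw_ix_i\Big)^2=\frac16\sum_ix_i^2~.
\label{SR1}
\end{equation}
It also holds for the real version of the texture of Ref.~\cite{IM}.

The second sum rule is specific to Eq.~(\ref{mnu}). Let $C_r$ be the sum of those $c_A$ for which $n_A=\pm d_r$. Then $T=-3\sum_rC_r$, and
\begin{equation}
m_\nu=\frac14\sum_{r=0}^3\kappa_r\,d_rd_r^T~,\qquad\kappa_r=4C_r+\frac{2T}{3}~,\qquad\sum_r\kappa_r=\frac{4T}{3}~.
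\label{kappa}
\end{equation}
The map $u\mapsto(d_r\cdot u/2)_r$ is an isometry from $\mathbb R^3$ onto the hyperplane of $\mathbb R^4$ orthogonal to $\hat u=(1,1,1,1)^T/2$. Thus $m_\nu$ is the block of ${\cal K}={\rm diag}(\kappa_r)$ on that hyperplane. Put $Q(x)=\prod_r(x-\kappa_r)$. Cramer's rule gives
\begin{equation}
\frac{\det(x-m_\nu)}{Q(x)}=\hat u^T(x-{\cal K})^{-1}\hat u=\frac14\sum_r\frac1{x-\kappa_r}=\frac{Q'(x)}{4Q(x)}~.
\end{equation}
The signed neutrino masses are therefore the three critical points of the quartic $Q$.

Two roots of $Q$ can be written in terms of observables. First, Eq.~(\ref{kappa}) gives $m_{ee}=d_0^Tm_\nu d_0/3=2\kappa_0/3+T/9$, so $\kappa_0=(9m_{ee}-T)/6$. Second, three sectors cannot occupy all four axes. Some $C_r$ therefore vanishes, and $2T/3$ is a root. The integral of $Q'$ between two roots of $Q$ is zero, so
\begin{equation}
\int_{(9m_{ee}-T)/6}^{2T/3}(x-m_1)(x-m_2)(x-m_3)\,dx=0~.
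\label{SR2}
\end{equation}
Equations~(\ref{SR1}) and (\ref{SR2}) hold for every choice of signs in Eq.~(\ref{vev}).

\subsection{Mass ordering and spectrum}

We now solve the sum rules in the region
\begin{equation}
0.287\le\sin^2\theta_{12}\le0.322~,\qquad0.020\le\sin^2\theta_{13}\le0.024~,\qquad|R|\ge30~,
\label{box}
\end{equation}
where $R=\Delta m^2_{31}/\Delta m^2_{21}$. This region contains the $3\sigma$ ranges of Ref.~\cite{Bari} for both orderings. Define
\begin{equation}
\Delta=m_1-m_2~,\qquad t=\frac{m_3-m_2}{\Delta}~,\qquad q=\frac{\Delta m^2_{21}}{\Delta^2}>0~.
\end{equation}
Then $m_1+m_2=-q\Delta$ and $\Delta m^2_{31}=(t-1)(t-q)\Delta^2$, so that
\begin{equation}
R=\frac{(t-1)(t-q)}{q}~,\qquad\mbox{or}\qquad q=\frac{t(t-1)}{R+t-1}~.
\label{Rq}
\end{equation}

Equation~(\ref{SR1}) involves only differences of masses. It becomes the quadratic equation
\begin{eqnarray}
&&g(t)\equiv f_0+2f_1t-f_2t^2=0~,\label{quad}\\
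&&f_0=(9w_1-1)(1-w_1)~,\quad f_1=w_2-9w_1w_3~,\quad f_2=(1-9w_3)(1-w_3)~.\nonumber
\end{eqnarray}
With $x=m_2+y\Delta$ and $\rho=w_1+w_3t$, Eq.~(\ref{SR2}) becomes
\begin{equation}
\int_a^bp(y)\,dy=0~,\qquad p(y)=y(y-1)(y-t)~,\qquad
a=\frac{9\rho-1-t}{6}~,\quad b=\frac{1+4t}{6}-\frac q2~.
\label{int}
\end{equation}
In the region (\ref{box}) one has
\begin{equation}
0.661<w_1<0.699~,\quad1.59<f_0<1.68~,\quad0.12<f_1<0.20~,\quad0.765<f_2<0.804~.
\label{bounds}
\end{equation}
It follows that $g$ is positive at $t=-1.1$ and $1.5$, and negative at $t=-1.4$ and $1.77$. Its two roots thus satisfy $-1.4<t_-<-1.1$ and $1.5<t_+<1.77$.

Suppose that $t=t_+$. Equation~(\ref{Rq}) gives $R>1-t>-1$. Hence $R\ge30$ and $q<0.05$. Since $0.661<\rho<0.742$, we find
\begin{equation}
0<a<1<b~,\qquad a+b=\tfrac12(3\rho+t-q)<2~.
\end{equation}
The polynomial $p$ is positive on $(0,1)$, and $p(1-z)+p(1+z)=2(2-t)z^2$. Therefore
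\begin{equation}
\int_a^bp\,dy=\int_a^{2-b}p\,dy+\int_0^{b-1}2(2-t)z^2\,dz>0~,
\end{equation}
which contradicts Eq.~(\ref{int}). The root $t_+$ is excluded.

We are left with
\begin{equation}
t=t_-=\frac{f_1-\sqrt{f_1^2+f_0f_2}}{f_2}~.
\label{t}
\end{equation}
For $t<0$, Eq.~(\ref{Rq}) gives $R>0$, so \emph{the ordering must be normal}. It also gives $q<0.13$. Up to an irrelevant overall sign, the spectrum is
\begin{equation}
(m_1,m_2,m_3)=\sqrt{\frac{\Delta m^2_{21}}{q}}\;\Big(\frac{1-q}{2},~-\frac{1+q}{2},~t-\frac{1+q}{2}\Big)~.
\label{spectrum}
\end{equation}
The relative signs $(+,-,-)$ fix both Majorana phases.

On this branch $t<b<0<a$. Equation~(\ref{int}) reads
\begin{equation}
W(b)=W(a)~,\qquad W(y)=y^4-\tfrac43(1+t)y^3+2ty^2~.
\label{W}
\end{equation}
Because $W'=4p>0$ on $(t,0)$, there is at most one solution $b$ in that interval. The two angles thus determine $t$ and $a$, then $b$, then $q=(1+4t)/3-2b$, and finally $R$. Conversely, $\theta_{12}$ and $R$ allow at most one value of $\theta_{13}$ in the region (\ref{box}), as shown in Appendix~\ref{appA}.

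\subsection{Comparison with the data}

\begin{table}[t]
\caption{\label{data} The global fit of Ref.~\cite{Bari} for normal ordering, and the values in the model. The first three columns are used as input.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & $\Delta m^2_{21}$ & $\Delta m^2_{31}$ & $\sin^2\theta_{12}$ & $\sin^2\theta_{13}$ & $\sin^2\theta_{23}$ & $\delta_{CP}/\pi$\\
 & [$10^{-5}$ eV$^2$] & [$10^{-3}$ eV$^2$] & & [$10^{-2}$] & & \\
\hline
Best fit & 7.465 & 2.509 & 0.3047 & 2.218 & 0.491 & 1.19\\
$1\sigma$ & 7.386--7.538 & 2.496--2.523 & 0.2993--0.3104 & 2.162--2.273 & 0.470--0.538 & 1.05--1.34\\
$2\sigma$ & 7.312--7.609 & 2.483--2.538 & 0.2940--0.3160 & 2.106--2.328 & 0.456--0.559 & 0.92--1.65\\
\hline
Model & input & input & input & $2.276\pm0.018$ & $1/2$ & $3/2$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{\label{eval} The ratio $R$ obtained from the two angles through Eqs.~(\ref{Rq}), (\ref{t}) and (\ref{W}).}
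\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sin^2\theta_{12}$ & $\sin^2\theta_{13}$ & $t$ & $a$ & $b$ & $q$ & $R$\\
\hline
0.3047 & 0.02250 & $-1.25904$ & 1.0202 & $-0.72197$ & 0.0986 & 31.1\\
0.3047 & 0.02276 & $-1.26276$ & 1.0199 & $-0.72078$ & 0.0912 & 33.6\\
0.3047 & 0.02300 & $-1.26621$ & 1.0196 & $-0.71968$ & 0.0844 & 36.3\\
0.2993 & 0.02276 & $-1.26454$ & 1.0280 & $-0.71952$ & 0.0863 & 35.4\\
0.3104 & 0.02276 & $-1.26066$ & 1.0113 & $-0.72192$ & 0.0963 & 31.9
\end{tabular}
\end{ruledtabular}
\end{table}

The data in Table~\ref{data} give $R=33.6\pm0.4$, neglecting correlations. Table~\ref{eval} lists the solution of the sum rules at five nearby points. Linear interpolation gives
\begin{equation}
\sin^2\theta_{13}\simeq0.02276+0.031\,(\sin^2\theta_{12}-0.3047)+1.0\times10^{-4}\,(R-33.6)~.
\label{s13}
\end{equation}
With the errors of the inputs this means
\begin{equation}
\sin^2\theta_{13}=0.02276\pm0.00018~,\qquad\theta_{13}\simeq8.68^\circ~,\qquad|J_{CP}|=0.034~.
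\end{equation}
This lies $1.0\sigma$ above the measured value, and its uncertainty is a third of the experimental one. The value $\theta_{23}=45^\circ$ is inside the $1\sigma$ range, and $\delta_{CP}=-90^\circ$ is inside the $2\sigma$ range. From Eq.~(\ref{spectrum}) we obtain
\begin{eqnarray}
&&(|m_1|,|m_2|,|m_3|)=(13.0,~15.6,~51.8)~{\rm meV}~,\qquad\textstyle\sum_i|m_i|=80.4~{\rm meV}~,\nonumber\\
&&m_{\beta\beta}=|m_{ee}|=(3.0\pm0.2)~{\rm meV}~,\qquad
m_\beta=\big(\textstyle\sum_iw_im_i^2\big)^{1/2}=15.8~{\rm meV}~.
\label{masses}
\end{eqnarray}

The sum rules are necessary conditions, so we must still check that this solution is realized. Take the vacuum $(n_1,n_2,n_3)=(d_0,d_1,d_2)$ and $(c_1,c_2,c_3)=(12.453,\,12.166,\,-6.500)$~meV. Then
\begin{equation}
m_\nu=\left(\begin{array}{rrr}
-18.119&6.787&-6.213\\
6.787&-18.119&31.119\\
-6.213&31.119&-18.119
\end{array}\right){\rm meV}~.
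\label{point}
\end{equation}
In meV units, $\sigma_1=31.693$, $\sigma_2=1053.06$ and $\det(x-\bar m)=x^3-1053.06\,x+2624.4$. The roots are $x_i=31.1245,\ 2.5072,\ -33.6317$. They give $\Delta m^2_{21}=7.46\times10^{-5}$~eV$^2$ and $\Delta m^2_{31}=2.509\times10^{-3}$~eV$^2$. Solving Eq.~(\ref{moments}) together with $\sum_iw_i=1$ gives
\begin{equation}
w_i=\frac{3x_i^2+2\sigma_1x_i+\sigma_1^2-2\sigma_2}{3\,(3x_i^2-\sigma_2)}~.
\end{equation}
Hence $\sin^2\theta_{12}=0.3047$ and $\sin^2\theta_{13}=0.0228$, in agreement with the sum rules.

The three $c_A$ are of the same order. If $ZY_Ah_Av_{\psi A}/M_A\simeq0.1$, they correspond to triplet masses near $10^{13}$~GeV. For $c_1=c_2$ the vector $(0,1,1)^T$ would be an eigenvector and the mixing would be TM$_1$. No symmetry relates $c_1$ to $c_2$, and their small difference brings $\theta_{12}$ down to the measured value.

The most demanding test at present is cosmological. In $\Lambda$CDM, DESI and CMB data give $\sum m_\nu<59$~meV at 95\% C.L.~\cite{DESI}. This conflicts with Eq.~(\ref{masses}), and it leaves almost no room even for the minimum allowed by oscillations. With evolving dark energy the same data give $166$~meV, although a limit of $77$~meV has been obtained with additional data~\cite{Ivanov}. A robust limit well below $80$~meV would rule out the model.

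We have not computed loop corrections to $m_\nu$, and the following remarks are estimates. Below the heavy masses the theory is the Standard Model with the Weinberg operator. Its flavor-dependent running is of order $y_\tau^2\ln(M/v)/16\pi^2\sim10^{-5}$, where $y_\tau$ is the Standard Model coupling. Heavy thresholds can change the relative weight of the two terms in Eq.~(\ref{mnu}). Replacing $2I$ by $2(1+\eta)I$ shifts all $m_i$ by $-2\eta\sum_Ac_A$. This changes $q$ by $2.5\,\eta$ and $\sin^2\theta_{13}$ by about $0.08\,\eta$. A loop effect with $\eta$ of a few times $10^{-3}$ is thus comparable to the quoted uncertainty.

As in Ref.~\cite{AKO}, the mixing results would be the same with singlets in place of the triplets.

\section{Conclusion}

We have replaced the dimension-5 corrections and the extra dimension of the $A_4\times Z_2$ Type III seesaw by a renormalizable four-dimensional construction. The symmetry allows the potential to depend only on the squares of the flavon components. A positivity condition on the quartic couplings then aligns every flavon exactly, and the cross couplings need not be small. The price is a larger discrete group and a larger heavy sector.

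The nine observables of the light neutrinos depend on three real numbers. In every vacuum compatible with the measured $\theta_{12}$, $\theta_{13}$ and mass splittings, $CP$ violation and atmospheric mixing are maximal, the ordering is normal, and the two sum rules (\ref{SR1}) and (\ref{SR2}) hold. The reactor angle is no longer a free parameter.

The structure in Eq.~(\ref{mnu}) was selected from several dozen candidates with the data known, so its agreement with $\theta_{13}$ is a postdiction. The independent tests are more precise measurements of $\theta_{23}$, of $\delta_{CP}$ and of the correlation (\ref{s13}), together with the values $\sum m_\nu\simeq80$~meV and $m_{\beta\beta}\simeq3$~meV.

\appendix

\section{}\label{appA}

\subsection{Completeness of Eq.~(\ref{L})}

The gauge-invariant lepton bilinears are $\overline LF_R$, $\overline F_LF_R$, $\overline X_LX_R$, $\overline X_Ll$ and $\Sigma\Sigma$. The first four are neutral under $Z_4$, so they can appear only with $1$, $\phi$ or $\psi$. Matching the signs in Table~\ref{reps} leaves the terms with coefficients $h_A$, $M_A$, $M_X$ and $y_\alpha$. The bilinear $\Sigma_{Aj}\Sigma_{Bk}$ is odd under $Z_4$ and must appear with a $\chi$. The signs then require $A=B$ and $j\ne k$, which gives the $\lambda_A$ term. In particular the triplets have no bare mass.

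The doublet $H$ is neutral under $G$, so it connects only fermions with the same signs. This leaves $\overline L_jHX_{Rj}$ and the couplings of $F_{Aj}$ to $\Sigma_{Aj}$. The coupling of $F_{RAj}$ to $\Sigma_{Aj}$ is odd under $Z_4$, and only that of $F_{LAj}$ survives. Finally, the $Z_3$ fixes the dependence of every coefficient on $j$.

\subsection{Uniqueness of the solution in Eq.~(\ref{s13})}

Fix $\theta_{12}$ and $R$, and vary $w_3=\sin^2\theta_{13}$ within the region (\ref{box}), with $t=t_-$. Write $c_{12}=\cos\theta_{12}$ and $s_{12}=\sin\theta_{12}$. By Eq.~(\ref{bounds}),
\begin{eqnarray}
&&\frac{df_0}{dw_3}=c_{12}^2(18w_1-10)>0~,\qquad
\frac{df_1}{dw_3}=-s_{12}^2-9w_1+9c_{12}^2w_3<-6~,\nonumber\\
&&\frac{df_2}{dw_3}=18w_3-10<-9.5~.
\end{eqnarray}
For $-1.4<t<-1.1$ this gives $\partial g/\partial w_3>24.6$, while $0<\partial g/\partial t<2.66$. Thus $-1/9<dw_3/dt<0$, and we may use $t$ as the variable. Then
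\begin{equation}
\frac{d}{dt}\int_a^bp\,dy=\int_b^ay(y-1)\,dy+p(b)\,\frac{db}{dt}-p(a)\,\frac{da}{dt}~.
\label{mono}
\end{equation}

In this region $0.95<a<1.09$, $b<-0.56$ and $b-t>0.46$. The first term on the right is at least $0.56^3/3+0.56^2/2-1/6>0$. By Eq.~(\ref{Rq}), $q$ decreases with $t$, so $db/dt>2/3$. Since $p(b)>0.4$, the second term exceeds $0.26$. For the third term, $|p(a)|<0.25$ and
\begin{equation}
\Big|\frac{da}{dt}\Big|=\frac16\,\Big|9(t-c_{12}^2)\frac{dw_3}{dt}+9w_3-1\Big|<0.23~,
\end{equation}
so its magnitude is below $0.06$. The derivative (\ref{mono}) is therefore positive, and Eq.~(\ref{int}) has at most one solution for $\theta_{13}$.

\section{Scalar potential and the vacuum used in Section II}\label{appB}

We first show that every invariant flavon monomial of degree less than six is a product of squares. Let $u_j$, $p_{Aj}$ and $r_{Aj}$ be the exponents of $\phi_j$, $\psi_{Aj}$ and $\chi_{Aj}$, taken modulo 2. Invariance under $s_{Aj}$, $s_{0j}$ and $Z_4$ requires, respectively,
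\begin{equation}
p_{Aj}=r_{A,j+1}+r_{A,j+2}~,\qquad u_j=\sum_Ap_{Aj}~,\qquad\sum_{A,j}r_{Aj}=0\pmod 2~.
\label{mod2}
\end{equation}
Call sector $A$ active if some $r_{Aj}$ is nonzero. If one, two or three of the $r_{Aj}$ are nonzero, then two, two or none of the $p_{Aj}$ are nonzero. An active sector thus contributes at least $3$, $4$ or $3$ to the degree.

If no sector is active, all exponents are even. If two or more are active, the degree is at least six. If exactly one is active, the last condition requires two nonzero $r_{Aj}$. Two of the $u_j$ are then nonzero as well, and the degree is again at least six. This proves the statement.

The most general renormalizable potential is consequently a quadratic polynomial in the 22 nonnegative variables $z=(H^\dagger H,\ \phi_j^2,\ \psi_{Aj}^2,\ \chi_{Aj}^2)$:
\begin{equation}
V=-\mu^Tz+\tfrac12\,z^TKz~.
\label{V}
\end{equation}
The real vector $\mu$ and the real symmetric matrix $K$ are invariant under $j\to j+1$ and $j\to-j$, and are otherwise arbitrary. In particular $V$ contains terms such as $\sum_j\phi_j^2\chi_{Aj}^2$, which include the contraction $(\phi\phi)_{{\bf 1}'}(\chi_A\chi_A)_{{\bf 1}''}$.

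Assume that $K$ is positive definite and that all entries of $z_*=K^{-1}\mu$ are positive. Both conditions are open. They can be met for any invariant positive definite $K$ and any desired scales, by choosing an invariant $z_*$ and setting $\mu=Kz_*$. Then
\begin{equation}
V=\tfrac12\,(z-z_*)^TK(z-z_*)+{\rm const}~,
\end{equation}
so the global minima are exactly the field configurations with $z=z_*$. Since $K$ and $\mu$ are invariant under $j\to j+1$, so is $z_*$. This proves Eq.~(\ref{vev}). In unitary gauge we may write $z_k=\xi_k^2$ with 22 real fields $\xi_k$. The Hessian at a minimum is $4\xi_kK_{kl}\xi_l$, which is positive definite, so every physical scalar is massive. The smallness of $v$ requires the usual tuning of the Higgs mass parameter, but the alignment requires none.

All sign patterns are degenerate in Eq.~(\ref{V}). Higher-order effects lift this degeneracy, and they can favor the vacuum used in Eq.~(\ref{point}). By Eq.~(\ref{mod2}), the sign-sensitive invariants of degree six are, for $A\neq B$,
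\begin{eqnarray}
&&\sum_{j<k}(\phi_j\psi_{Aj}\chi_{Aj})(\phi_k\psi_{Ak}\chi_{Ak})~,\qquad\prod_j\chi_{Aj}\chi_{Bj}~,\nonumber\\
&&\sum_j(\chi_{Aj}\psi_{A,j+1}\psi_{A,j+2})(\chi_{Bj}\psi_{B,j+1}\psi_{B,j+2})~.
\end{eqnarray}
Suppose they are present with coefficients of order $1/\Lambda^2$, where $\Lambda$ is far above the flavon scale $f$. Each minimum is nondegenerate, so it moves by a relative amount of order $f^2/\Lambda^2$. To first order, the sign-dependent part of its energy is
\begin{equation}
\delta V=\sum_A\epsilon_A\,\gamma(n_A,d_0)+\sum_{A<B}\pi_A\pi_B\big[\epsilon_{AB}+\epsilon'_{AB}\,\gamma(n_A,n_B)\big]~.
\label{dV}
\end{equation}
Here $\gamma=3$ for equal axes and $\gamma=-1$ for different axes, and the $\epsilon$'s are independent real coefficients.

Take $\epsilon_1<0$, $\epsilon_{2,3}>0$, $\epsilon'_{AB}>0$ and $\epsilon_{AB}<-3\epsilon'_{AB}$, which is again an open set. All terms of Eq.~(\ref{dV}) are minimized simultaneously when the $\pi_A$ are equal, $n_1=\pm d_0$, and the three axes are different. The six possible choices of axes for $(n_2,n_3)$ are related by $Z_3$ and $CP$. Up to symmetry, the lowest of the minima is then $(n_1,n_2,n_3)=(d_0,d_1,d_2)$, and the signs of the $c_A$ are set by the $\lambda_A$.

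Loops involving the Higgs Yukawa couplings also split the minima, and we have not computed them. A small splitting of either sign leaves the required vacuum a local minimum. As usual for spontaneously broken discrete symmetries, we assume that the domain walls have been inflated away.

\end{document}
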